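# Bernstein–Walsh theory for non-convex bodies via Fantappiè duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levenberg and Wielonsky studied polynomials with exponents in dilates of a non-convex body $C$. They obtained half of a Bernstein–Walsh theorem and a limit theorem for random polynomials, both conditional on the existence of a certain limit. We prove that this limit exists, and identify it, when the compact set $K$ is convex and $C$ has convex complement in the orthant. This covers all $\ell^p$ bodies with $0<p<1$. In this setting we obtain a necessary and sufficient Bernstein–Walsh theorem. We also prove the random polynomial theorems under a sharp moment condition, and answer the four questions of Levenberg and Wielonsky.

## 1. Introduction

Let $\mathbb R_+=[0,\infty)$ and $\Sigma=\{\theta\in\mathbb R_+^d:\sum\theta_j\le1\}$. A *body* is the closure $C$ of a connected open set, with $\epsilon\Sigma\subset C\subset\delta\Sigma$ for some $\epsilon,\delta>0$. It is *lower* if $\theta\in C$ and $0\le\theta'\le\theta$ coordinatewise imply $\theta'\in C$. It is *concave* if $\Gamma=\mathbb R_+^d\setminus C$ is convex. Concave bodies are lower, because $\Gamma$ contains all distant points of $\mathbb R^d_+$. The main examples are
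$$C_p=\{\theta\in\mathbb R_+^d:\theta_1^p+\dots+\theta_d^p\le1\},\qquad 0<p\le1 .$$

Let $P_n$ be the span of the monomials $z^\alpha$ with $\alpha\in nC\cap\mathbb Z^d$. For a nonpluripolar compact set $K\subset\mathbb C^d$ and a continuous function $f$ on $K$, put
$$\Phi_n(z)=\max\{|q(z)|:q\in P_n,\ \|q\|_K\le1\},\qquad V=V_{C,K}=\limsup_n\tfrac1n\log\Phi_n,$$
$$d_n(f)=\min_{q\in P_n}\|f-q\|_K,\qquad \rho(f)=\limsup_n d_n(f)^{1/n}.$$
We write $V_K=V_{\Sigma,K}$. For a function $u$, $u^*$ is its upper semicontinuous regularization.

### Known results

For **convex** $C$, the limsup defining $V$ is a limit [Ba, BHLP]. If moreover $V$ is continuous, then $\rho(f)\le1/R<1$ exactly when $f$ extends holomorphically to $\{V<\log R\}$ [BoL]. See [MSS] for extensions, still with convex $C$. This theory rests on the inclusion $P_nP_m\subset P_{n+m}$.

For **non-convex** $C$, there are error bounds for lower sets on product domains; see [CM]. On the asymptotic problems studied here, the best results I know are those of Levenberg and Wielonsky [LW]:

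* The limit exists if $K$ is a product of regular planar sets and $C\subset\Sigma$ contains the unit coordinate segments.
* If the limit exists locally uniformly, then $\rho(f)\le 1/R$ implies that $f$ extends to $\{V<\log R\}$ (Proposition 3.1). The converse is false.
* For $C_p$, the rate $\rho$ is computed for functions $f(z)+g(w)$ on product sets and $f(zw)$ on the bidisc. Their Theorems 3.7 and 3.10 concern these two families.
* If the limit exists and is continuous, it is the almost sure limit of $\frac1n\log|H_n|$ for random $H_n\in P_n$ whose coefficients have a bounded density and tails $O(R^{-2})$ (Theorems 4.2 and 4.3).

Logarithmic conditions on the coefficients are known for ordinary degree [BD, BBL].

### New results

In Theorems A and B, **$C$ is a concave body and $K$ is compact, convex and nonpluripolar.** For example, $K$ may be any convex body in $\mathbb R^d$ or in $\mathbb C^d$. Since $P_n$ is translation invariant, we assume $0\in K$.

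Write $\xi\cdot z=\sum\xi_jz_j$ and
$$k_\xi(z)=\frac1{1-\xi\cdot z},\qquad \Omega=\{\xi\in\mathbb C^d:\xi\cdot z\ne1\text{ for all }z\in K\}.$$
For $0<|\xi_j|<1$ let $\psi(\xi)=\sup_{\theta\in\Gamma}\sum\theta_j\log|\xi_j|$. This function is plurisubharmonic (psh) and negative, so it extends to a psh function on the unit polydisc. Define the Green function
$$G=\sup\{u\text{ psh on }\Omega:\ u\le0,\ \ u\le\psi+O(1)\text{ near }0\}.$$

**Theorem A.** *The sequence $\frac1n\log\Phi_n$ converges locally uniformly on $\mathbb C^d$. Its limit $V$ is continuous, vanishes on $K$, and satisfies*
$$V(z)=\max\{-G(\xi):\xi\in\Omega,\ \xi\cdot z=1\}\qquad(z\notin K).$$
*Moreover, $e^G$ is continuous, and $\lim_n d_n(k_\xi)^{1/n}=e^{G(\xi)}$ for every $\xi\in\Omega$.*

**Theorem B.** *Let $f$ be continuous on $K$ and let $R>1$. Then $\rho(f)<1/R$ if and only if*
$$f(z)=\int\frac{d\sigma(\xi)}{1-\xi\cdot z}\qquad(z\in K)$$
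*for some complex measure $\sigma$ with compact support in $\{G<-\log R\}$. Furthermore:*

1. *If $\rho(f)\le1/R$, then $f$ extends holomorphically to $\{V<\log R\}$. This set is optimal: every point outside it is a pole of some $k_\xi$ with $\rho(k_\xi)\le1/R$.*
2. *For every open convex set $U\supset K$,*
$$\max_{f\in\mathcal O(U)}\rho(f)=\max\{e^{G(\xi)}:\xi\cdot z\neq1\text{ for all }z\in U\}.$$

Theorem B characterizes the rate of every geometrically approximable function.

Now let $C$ be **any** body and $K$ **any** nonpluripolar compact set. Let $\tau$ be a Bernstein–Markov probability measure on $K$, meaning that $\|q\|_K\le e^{o(n)}\|q\|_{L^2(\tau)}$ uniformly for $q\in P_n$. Let $(e_{nj})_{j\le m_n}$ be any orthonormal basis of $P_n$ in $L^2(\tau)$. Put $H_n=\sum_ja_{nj}e_{nj}$, where all the $a_{nj}$ are independent copies of a non-constant complex random variable $a$. Discrete laws are allowed.

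**Theorem C.** *Consider the condition*
$$\mathbb E(\log^+|a|)^{d+1}<\infty.\tag{M}$$

*(a) The identity $(\limsup_n\frac1n\log|H_n|)^*=V^*$ holds almost surely if and only if (M) holds.*

*(b) Suppose that $C$ is lower and $\frac1n\log\Phi_n$ converges pointwise, as is the case in Theorem A. Then $\frac1n\log|H_n|\to V^*$ in $L^1_{\rm loc}$ almost surely if and only if (M) holds. In that case the normalized zero currents converge almost surely to $dd^cV^*$.*

The last theorem answers Questions 1–4 of [LW, §5], in order. Let $B$ be the Euclidean unit ball of $\mathbb C^d$, with $d\ge2$.

**Theorem D.**

1. *For $C=C_p$ with $p<1$ and $K=B$, the function $V$ differs from $\sup\{\log|q|/\deg_Cq:\|q\|_K\le1\}$. Here $\deg_Cq$ is the least $n\ge1$ with $q\in P_n$.*
2. *The sequence $\frac1n\log\Phi_n$ can diverge on an open set, even if $K$ is a bidisc and $C$ is a union of two rectangles.*
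3. *The functions $V_{C_p,B}$, $0<p\le1$, are pairwise distinct.*
4. *Let $d=2$ and $p<1$, and let $K$ be the unit ball of a positive definite Hermitian form. Let $T$ range over the triangles cut from $\mathbb R_+^2$ by the tangents to the open arc $\theta_1^p+\theta_2^p=1$. Then $V_{C_p,K}=\sup_TV_{T,K}$ if and only if the form is diagonal. In particular, equality holds for $B$.*

I do not decide whether the limit exists for $C_p$ and every non-convex $K$.

The idea behind Theorems A and B is that, for concave $C$, multiplicativity reappears on the dual side. The Fantappiè transform turns the annihilators of the $P_n$ into ideals $I_n$ with $I_nI_m\subset I_{n+m}$, and these can be handled by $L^2$ methods.

Fantappiè duality is due to Martineau and Aizenberg; see [APS]. For $C=\Sigma$ and smooth strictly convex $K$, the duality between $V_K$ and a Green function goes back to Lempert [Le]. For Green functions with prescribed singularities see [RS]. The use of $L^2$ extension follows Demailly's approximation method.

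## 2. Preliminaries

We use four standard theorems. In the first two, $D\subset\mathbb C^d$ is a bounded pseudoconvex domain, $\varphi$ is psh on $D$, and $A$ depends only on $D$.

**(OT)** [OT] Let $H$ be an affine hyperplane or a point. Every holomorphic $g$ on $H\cap D$ with $\int_{H\cap D}|g|^2e^{-\varphi}<\infty$ has an extension $F\in\mathcal O(D)$ with $\int_D|F|^2e^{-\varphi}\le A\int_{H\cap D}|g|^2e^{-\varphi}$.

**(H)** [H1, Theorem 4.4.2] If $g$ is a $\bar\partial$-closed $(0,1)$-form with $\int_D|g|^2e^{-\varphi}<\infty$, then $\bar\partial u=g$ has a solution with $\int_D|u|^2e^{-\varphi}\le A\int_D|g|^2e^{-\varphi}$.

**(CF)** [R, Chapter IV, §3] Let $U\ni0$ be a bounded convex domain with smooth boundary. Write the complex tangent hyperplane at $\zeta\in\partial U$ as $\{z:s(\zeta)\cdot z=1\}$. There is a complex measure $\mu$ on $\partial U$ such that
$$f(z)=\int f(\zeta)\,(1-s(\zeta)\cdot z)^{-d}\,d\mu(\zeta)\qquad(z\in U,\ f\in\mathcal O(\overline U)).$$

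**(PSH)** [H2, Theorem 4.1.9] A sequence of psh functions on $\mathbb C^d$ that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has an $L^1_{\rm loc}$-convergent subsequence. If $u_n\to u$ in $L^1_{\rm loc}$ with $u$ psh, then $\limsup\max_Eu_n\le\max_Eu$ for every compact $E$.

We also need a fact about lower bodies $C$:
$$\text{for each }\lambda>1\text{ there is }\kappa>0\text{ with }C+\kappa\Sigma\subset\lambda C.\tag{1}$$
Indeed, given $\theta\in C$, a nearby interior point $\theta'$ satisfies $\lambda\theta'_j>\theta_j$ for all $j$. So $\lambda C$ is a neighbourhood of the compact set $C$ in $\mathbb R_+^d$.

Until the end of §4 we work under the hypotheses of Theorem A. The letter $A$ denotes positive constants independent of $n$.

The function $V_K$ is continuous. Indeed, $K$ is convex and lies in no complex hyperplane, so each of its points belongs to a nondegenerate complex affine image of $[0,1]^d$ contained in $K$. Hence $V_K^*=0$ on $K$, which implies continuity [K, Chapter 5].

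For $t\ge0$ put
$$K_t=\{z:\operatorname{dist}(z,K)\le t\},\qquad \omega(t)=\delta\max_{K_t}V_K .$$
Then $\omega(t)\to0$ as $t\to0$. The classical Bernstein–Walsh inequality gives
$$\Phi_n\le e^{n\delta V_K},\qquad \|q\|_{K_t}\le e^{\omega(t)\deg q/\delta}\|q\|_K .\tag{2}$$
Note that $\deg q\le\delta n$ for $q\in P_n$.

Let
$$\Omega_t=\{\xi:\xi\cdot z\ne1\text{ for all }z\in K_t\}=\{\xi:\min_{z\in K}|1-\xi\cdot z|>t|\xi|\}.$$
These sets are open and star-shaped about $0$. They are pseudoconvex because their complements are unions of hyperplanes. We have $\Omega_t\Subset\Omega_{t'}$ for $t>t'\ge0$, and $\bigcup_{t>0}\Omega_t=\Omega$. Define $G_t$ on $\Omega_t$ as $G$ was defined on $\Omega$. For the moment, the constant $-\infty$ counts as psh.

Let $I_n$ be the set of holomorphic germs $\sum F_\alpha\xi^\alpha$ at $0$ with $F_\alpha=0$ for all $\alpha\in nC$. It is an ideal because $C$ is lower.

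**Lemma 1.**

*(a) Each $G_t$, including $G=G_0$, is psh and is at most $\psi+O(1)$ near $0$. Also $G_t\downarrow G$ as $t\downarrow0$.*

*(b) If $F\in\mathcal O(\Omega_t)\cap I_n$ is bounded, then $|F|\le\|F\|_{\Omega_t}e^{nG_t}$.*

*(c) For each $\lambda>1$ there is $n_0(\lambda)$ with the following property. If $n\ge n_0(\lambda)$, $F$ is holomorphic near $0$, and $|F|^2e^{-2\lambda nG}$ is integrable near $0$, then $F\in I_n$.*

*Proof.* For $x\in\mathbb R_+^d$ let $\ell(x)=\inf_{\theta\in\Gamma}\theta\cdot x$, so that $\psi(\xi)=-\ell(x)$ when $|\xi_j|=e^{-x_j}$. The infimum can be restricted to $\sum\theta_j\le2\delta$. Hence $\ell$ is Lipschitz, and it is clearly homogeneous.

(a) Choose a polydisc of radius $r<1$ about $0$ in $\Omega_t$. Let $u\not\equiv-\infty$ be a competitor for $G_t$. The function
$$m(x)=\max\{u(\xi):|\xi_j|=re^{-x_j}\}$$
is convex and nonpositive on $(0,\infty)^d$. For fixed $x$, the function $s\mapsto m(sx)+s\ell(x)$ is convex and bounded above on $(0,\infty)$. It is therefore nonincreasing, and letting $s\to0$ shows that it is nonpositive.

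Thus $u(\xi)\le\psi(\xi/r)$ on the polydisc, first off the coordinate hyperplanes and then everywhere. This bound is independent of $u$, and $\psi(\xi/r)=\psi(\xi)+O(1)$. So $G_t^*$ is a competitor and equals $G_t$. Finally, the decreasing limit of the $G_t$ is at least $G$ and is a competitor for $G$.

(b) The ideal $I_n$ is generated by finitely many monomials $\xi^\alpha$ with $\alpha\in n\Gamma$, and these satisfy $|\xi^\alpha|\le e^{n\psi}$. So, for $F\ne0$, the function $\frac1n\log(|F|/\|F\|_{\Omega_t})$ is a competitor for $G_t$.

(c) This is the usual computation of a toric multiplier ideal. Put $\mathbf 1=(1,\dots,1)$ and suppose $F_\alpha\neq0$. By (a) and Parseval's identity on tori, for some $M$,
$$\int_{(M,\infty)^d}\exp\big(2\lambda n\ell(x)-2(\alpha+\mathbf 1)\cdot x\big)\,dx<\infty .$$
Suppose $\alpha\in nC$. For $n\ge d/\kappa$, (1) gives $(\alpha+\mathbf 1)/(\lambda n)\notin\Gamma$. Since $\Gamma$ is convex, there is $y\ne0$ with $(\alpha+\mathbf 1)\cdot y\le\lambda n\,\theta\cdot y$ for all $\theta\in\Gamma$. Necessarily $y\in\mathbb R_+^d$. As $\ell$ is Lipschitz, the integrand is bounded below by a positive constant on $\mathbb R_+y+(M,M+1)^d$. This set has infinite volume, a contradiction. ∎

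For a polynomial $q=\sum q_\alpha z^\alpha$, a germ $F$, and a compactly supported measure $\nu$, put
$$\langle q,F\rangle=\sum_\alpha\frac{\alpha!}{|\alpha|!}q_\alpha F_\alpha,\qquad \hat\nu(\xi)=\int k_\xi\,d\nu .$$
Expanding $k_\xi$ gives $\langle q,\hat\nu\rangle=\int q\,d\nu$. The annihilator of $P_n$ under this pairing is $I_n$. The next lemma is the form of Martineau–Aizenberg duality that we need.

**Lemma 2.** *Let $t>0$. For each $F\in\mathcal O(\Omega_t)$ there is a measure $\nu_F$ on $K_{4t}$ with $\hat\nu_F=F$ on $\Omega_{4t}$ and $\|\nu_F\|\le A_t\|F\|_{\Omega_{2t}}$. In particular, for $q\in P_n$,*
$$|\langle q,F\rangle|\le A_t\,e^{n\omega(4t)}\|q\|_K\|F\|_{\Omega_{2t}}.\tag{3}$$

*Proof.* Choose a smoothly bounded convex domain $U$ with $K_{3t}\subset U\subset K_{4t}$, and take $s,\mu$ from (CF). Then $s(\partial U)\subset\Omega_{3t}$. Define the differential operator
$$\mathcal DF(\xi)=\frac1{(d-1)!}\,\partial_c^{\,d-1}\big[c^{d-1}F(c\xi)\big]_{c=1}.\tag{4}$$
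It multiplies homogeneous terms of degree $k$ by $\binom{k+d-1}{d-1}$, so it maps $(1-\xi\cdot z)^{-1}$ to $(1-\xi\cdot z)^{-d}$.

Put $d\nu_F=(\mathcal DF)(s(\zeta))\,d\mu(\zeta)$. Cauchy's estimates give the norm bound. We claim that, for every polynomial $q$ and $0\le c\le1$,
$$\int q(\zeta)\,(\mathcal DF)(c\,s(\zeta))\,d\mu(\zeta)=\langle q,F(c\,\cdot)\rangle .$$
For $F=\xi^\alpha$, this follows by comparing coefficients of $z^\alpha$ in (CF) applied to $q$. For general $F$ and small $c$, it follows by Taylor expansion. Both sides are real analytic on $[0,1]$ because $\Omega_t$ is star-shaped. This proves the claim.

Taking $c=1$ shows that $\hat\nu_F=F$ near $0$, and hence on $\Omega_{4t}$. Now (3) follows from (2). ∎

We will often use the mean value estimate $\|F\|_{\Omega_{2t}}\le A_t\|F\|_{L^2(\Omega_t)}$.

## 3. Proof of Theorem A

On $K$ we have $\Phi_n=1$. Fix $z\notin K$ and let $H=\{\xi:\xi\cdot z=1\}$. Since $K$ is convex and contains $0$, the hyperplane $H$ meets $\Omega$. Put $W=\sup_{H\cap\Omega}(-G)\ge0$.

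**Lower bound.** By Hahn–Banach there is a measure $\nu$ on $K$ with $\|\nu\|=\Phi_n(z)\ge1$ and $\int q\,d\nu=q(z)$ for all $q\in P_n$. Then $\hat\delta_z-\hat\nu\in I_n$, where $\delta_z$ is the Dirac mass at $z$. Since $I_n$ is an ideal,
$$F(\xi)=1-(1-\xi\cdot z)\hat\nu(\xi)$$
belongs to $\mathcal O(\Omega)\cap I_n$. It equals $1$ on $H\cap\Omega$, and $\|F\|_{\Omega_t}\le A_{t,z}\Phi_n(z)$ for $t>0$. Lemma 1(b) gives
$$1\le A_{t,z}\Phi_n(z)e^{nG_t(\xi)}\qquad(\xi\in H\cap\Omega_t).$$
Letting $n\to\infty$ and then $t\to0$, we obtain $\liminf\frac1n\log\Phi_n(z)\ge W$.

In particular, $W\le\delta V_K(z)$ by (2). Each $\xi\in\Omega\setminus\Omega_t$ satisfies $\xi\cdot z=1$ for some $z\in K_t\setminus K$. Therefore
$$G\ge-\omega(t)\quad\text{on }\Omega\setminus\Omega_t.\tag{5}$$
Since $\Omega_t\subset\{|\xi|<1/t\}$, the function $G$ is locally bounded on $\Omega\setminus\{0\}$.

**Upper bound.** Fix $\lambda>1$, and take $t>0$ so small that $H$ meets $\Omega_t$. Let $n\ge n_0(\lambda)$. By (OT) there is $F\in\mathcal O(\Omega_t)$ with $F=1$ on $H\cap\Omega_t$ and
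$$\int_{\Omega_t}|F|^2e^{-2\lambda nG}\le Ae^{2\lambda nW}.$$
Then $F\in I_n$ by Lemma 1(c). Since $G\le0$, also $\|F\|_{L^2(\Omega_t)}\le Ae^{\lambda nW}$.

The function $Q=(1-F)/(1-\xi\cdot z)$ is holomorphic on $\Omega_t$ and satisfies $\|Q\|_{\Omega_{2t}}\le Ae^{\lambda nW}$. This bound is immediate away from $H$. Near $H$ it follows from the maximum principle on discs of a fixed small radius orthogonal to $H$.

As germs at $0$, we have $Q-\hat\delta_z=-F/(1-\xi\cdot z)\in I_n$. So $q(z)=\langle q,Q\rangle$ for $q\in P_n$, and (3) gives
$$\Phi_n(z)\le Ae^{n(\lambda W+\omega(4t))}.$$
Let $n\to\infty$, then $t\to0$ and $\lambda\to1$. Together with the lower bound, this proves $\frac1n\log\Phi_n(z)\to W$.

**Uniformity.** If $q\in P_n$, then $q(\cdot+h)\in P_n$, and its norm on $K$ is at most $e^{n\omega(|h|)}\|q\|_K$. Hence
$$\big|\tfrac1n\log\Phi_n(z+h)-\tfrac1n\log\Phi_n(z)\big|\le\omega(|h|)\qquad(z,h\in\mathbb C^d).$$
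So the convergence is locally uniform and $V$ is continuous.

**The rate of $k_\xi$.** By (5), the function $\max(G,G_t-\omega(2t))$ equals $G$ on $\Omega_t\setminus\Omega_{2t}$. Extended by $G$, it is a competitor for $G$. Hence $G_t\le G+\omega(2t)$.

By Hahn–Banach, $d_n(k_\xi)=|\hat\nu(\xi)|$ for some measure $\nu$ on $K$ that annihilates $P_n$ and has $\|\nu\|\le1$. Applying Lemma 1(b) to $\hat\nu$ gives
$$d_n(k_\xi)\le A_t\,e^{n(G(\xi)+\omega(2t))}\qquad(\xi\in\Omega_t).\tag{6}$$

Conversely, let $\xi\in\Omega_{5t}\setminus\{0\}$ and $n\ge n_0(\lambda)$. By (OT) for the point $\xi$ and Lemma 1(c), there is $F\in\mathcal O(\Omega_t)\cap I_n$ with $F(\xi)=1$ and $\|F\|_{L^2(\Omega_t)}\le A_te^{-\lambda nG(\xi)}$. The measure $\nu_F$ annihilates $P_n$. So for every $q\in P_n$,
$$1=\int(k_\xi-q)\,d\nu_F\le A_te^{-\lambda nG(\xi)}\|k_\xi-q\|_{K_{4t}}.$$
Now $(k_\xi-q)/k_\xi$ is a polynomial of degree at most $\delta n+1$. On $K_{4t}$, $|k_\xi|$ lies between two positive constants independent of $\xi\in\Omega_{5t}$. By (2),
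$$\|k_\xi-q\|_{K_{4t}}\le A_te^{n\omega(4t)}\|k_\xi-q\|_K.$$
Therefore
$$d_n(k_\xi)\ge A_t^{-1}e^{n(\lambda G(\xi)-\omega(4t))}.\tag{7}$$

By (6) and (7), $\frac1n\log d_n(k_\xi)\to G(\xi)$ locally uniformly on $\Omega\setminus\{0\}$. Since $d_n(k_\xi)$ is continuous in $\xi$, so is $G$ on this set. At the origin, $d_n(k_0)=0$ and $G\to-\infty$. Thus $e^G$ is continuous on $\Omega$.

Together with (5), this shows that **$\{G\le-b\}$ is a compact subset of $\Omega$ for every $b>0$.** In particular, the supremum $W$ is attained. ∎

## 4. Proof of Theorem B

Suppose $f=\int k_\xi\,d\sigma(\xi)$, with $\sigma$ compactly supported in $\Omega$. Since $d_n$ is a continuous seminorm, $d_n(f)\le\int d_n(k_\xi)\,d|\sigma|$. Using (6) and letting $t\to0$, we get
$$\rho(f)\le\max_{\operatorname{supp}\sigma}e^G.\tag{8}$$
This proves sufficiency.

Conversely, suppose $\rho(f)<1/R$. Choose $b,b'$ with $\log R<b<b'<-\log\rho(f)$. Choose a smooth function $\chi$ with compact support $L\subset\{G<-\log R\}$ that equals $1$ near the compact set $\{G\le-b\}$. Choose $t>0$ and $\lambda>1$ such that
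$$L\subset\Omega_t,\qquad b'':=\lambda b+\omega(4t)<b'.$$

Let $n\ge n_0=n_0(\lambda)$ and $F\in\mathcal O(\Omega)$. We have $G>-b$ on the support of $\bar\partial\chi$. So (H) gives a solution of $\bar\partial u=F\bar\partial\chi$ on $\Omega_t$ with
$$\int_{\Omega_t}|u|^2e^{-2\lambda nG}\le Ae^{2\lambda nb}\|F\|_L^2 .$$
Near $0$ the function $u$ is holomorphic, so $u\in I_n$ by Lemma 1(c). Thus $\tilde F=\chi F-u$ is holomorphic on $\Omega_t$, and
$$F-\tilde F\in I_n,\qquad \|\tilde F\|_{L^2(\Omega_t)}\le Ae^{\lambda nb}\|F\|_L.$$
By (3), for all $q\in P_n$,
$$|\langle q,F\rangle|=|\langle q,\tilde F\rangle|\le Ae^{nb''}\|q\|_K\|F\|_L .$$
Hahn–Banach now gives a measure $\sigma_q$ on $L$ with $\|\sigma_q\|\le Ae^{nb''}\|q\|_K$ and $\langle q,F\rangle=\int F\,d\sigma_q$ for all $F\in\mathcal O(\Omega)$. Taking $F=\hat\delta_z$ with $z\in K$, we obtain $q=\int k_\xi\,d\sigma_q(\xi)$ on $K$.

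The spaces $P_n$ increase with $n$. Telescoping best approximants, write $f=\sum_{n\ge n_0}q_n$ with $q_n\in P_n$ and $\|q_n\|_K\le Ae^{-nb'}$. Then $\sigma=\sum\sigma_{q_n}$ converges in total variation, is supported in $L$, and represents $f$.

*Proof of statement 1.* As in [LW, Proposition 3.1], the telescoping series converges locally uniformly on $\{V<\log R\}$, by Theorem A and the bound $|q_n|\le\|q_n\|_K\Phi_n$. If $V(z)\ge\log R$, take a maximizing $\xi$ in Theorem A. Then $k_\xi$ has a pole at $z$, and $\rho(k_\xi)=e^{-V(z)}\le1/R$.

*Proof of statement 2.* The set $U'=\{\xi:\xi\cdot z\ne1\text{ for all }z\in U\}$ is a compact subset of $\Omega$. The functions $k_\xi$ with $\xi\in U'$ give the inequality "$\ge$".

For "$\le$", exhaust $U$ by increasing smoothly bounded convex domains $U_j$ with $K\subset U_j\Subset U$. The corresponding compact sets $U_j'$ decrease to $U'$. By (CF), any $f\in\mathcal O(U)$ is, on $K$, an integral of functions $(1-\xi\cdot z)^{-d}$ with $\xi\in U_j'$. By (4) and Cauchy's formula, each of these is an integral of the $k_{c\xi}$ over an arbitrarily small circle $|c-1|=\eta$. Now apply (8), let $\eta\to0$ and $j\to\infty$, and use the continuity of $e^G$. ∎

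## 5. Proof of Theorem C

Since $m_n\asymp n^d$, for each $c>0$ condition (M) is equivalent to $\sum_nm_n\mathbb P(|a|>e^{cn})<\infty$. Write $u_n=\frac1n\log|H_n|$.

**Necessity.** We have $\|H_n\|_K\ge\max_j|a_{nj}|$. If (M) fails, the second Borel–Cantelli lemma shows that almost surely $\max_Ku_n\to\infty$ along a subsequence. This excludes convergence in $L^1_{\rm loc}$.

Along that subsequence, the functions $u_n-\max_Ku_n$ are at most $\delta V_K^*$ and have maximum $0$ on $K$. By (PSH), a further subsequence has a finite limit almost everywhere. So $\limsup u_n=\infty$ almost everywhere, and the identity in (a) fails too.

**Setup for sufficiency.** Assume (M). By Borel–Cantelli, almost surely $\max_j|a_{nj}|\le e^{o(n)}$. The Bernstein–Markov property then gives
$$u_n\le\tfrac1n\log\Phi_n+o(1)\le\delta V_K^*+o(1)\quad\text{uniformly on }\mathbb C^d.\tag{9}$$

Since $a$ is not constant, there are $r_0>0$ and $\beta<1$ such that $\mathbb P(|a-w|\le r_0)\le\beta$ for all $w\in\mathbb C$.

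Choose a countable set $S\subset\mathbb C^d$ such that the graph of $V|_S$ is dense in the graph of $V$. Any upper semicontinuous function that is at least $V$ on $S$ is then at least $V^*$ everywhere.

**(a)** Fix $z\in S$. By Cauchy–Schwarz, $\Phi_n(z)^2\le\sum_j|e_{nj}(z)|^2$. So $|e_{nj}(z)|\ge\Phi_n(z)/\sqrt{m_n}$ for some $j$. Conditioning on the other coefficients gives
$$\mathbb P\big(|H_n(z)|>r_0\Phi_n(z)/\sqrt{m_n}\big)\ge1-\beta .$$
These events are independent as $n$ varies. Almost surely, infinitely many of them occur along a fixed subsequence on which $\frac1n\log\Phi_n(z)\to V(z)$. Thus almost surely $\limsup u_n\ge V$ on $S$. With (9), this proves (a).

**(b)** Fix $z^0\in S$ and rational numbers $r>0$, $\lambda>1$. Let $\gamma$ be the circle $\{z^0+(re^{i\phi},0,\dots,0)\}$. Let $\|\cdot\|_{2,\gamma}$ be the $L^2$ norm for normalized arclength on $\gamma$.

*Step 1: a subspace of nearly extremal polynomials.* Put $n'=\lfloor n/\lambda\rfloor$ and $k=\lfloor\sqrt n\rfloor$. Choose $q\in P_{n'}$ with $\|q\|_K=1$ and $|q(z^0)|=\Phi_{n'}(z^0)$. By (1), for large $n$ the $k$-dimensional space
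$$X=\{q(z)g(z_1):\deg g<k\}$$
lies in $P_n$.

Let $A=1+\max_K|z_1-z_1^0|/r$. For $w\in\mathbb C$, the mean of $\log|z_1-w|$ over $\gamma$ is
$$\log\max(r,|z_1^0-w|)\ge\log\|z_1-w\|_K-\log A.$$
Factor $g$, and use Jensen's inequality and the submean inequality for $\log|q|$. This gives
$$\|qg\|_{2,\gamma}\ge A^{-k}|q(z^0)|\,\|g\|_K\ge\Lambda\|qg\|_{L^2(\tau)},\qquad\Lambda:=A^{-k}\Phi_{n'}(z^0).$$

*Step 2: selecting basis vectors.* We choose indices $j_1,\dots,j_k$ so that, in $L^2(\gamma)$, the distance $t_i$ from $e_{nj_i}$ to $Y_i=\operatorname{span}(e_{nj_1},\dots,e_{nj_{i-1}})$ is at least $\Lambda/\sqrt{m_n}$.

Suppose $j_1,\dots,j_{i-1}$ have been chosen. Since $\dim Y_i<k$, some $h\in X$ with $\|h\|_{L^2(\tau)}=1$ is orthogonal to $Y_i$ in $L^2(\gamma)$. Expanding $h$ in the $e_{nj}$ gives
$$\Lambda\le\operatorname{dist}(h,Y_i)\le\sqrt{m_n}\,\max_j\operatorname{dist}(e_{nj},Y_i).$$
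So a suitable $j_i$ exists.

*Step 3: a small ball estimate.* This step is in the spirit of Odlyzko's lemma in random matrix theory. Let $\phi_1,\dots,\phi_k$ be the Gram–Schmidt orthonormalization of the chosen vectors in $L^2(\gamma)$. The inner product of $H_n$ with $\phi_i$ equals $t_ia_{nj_i}$ plus terms that involve none of $a_{nj_1},\dots,a_{nj_i}$. Integrating successively in $a_{nj_1},\dots,a_{nj_k}$, we obtain
$$\mathbb P\big(\|H_n\|_{2,\gamma}\le r_0\Lambda/\sqrt{m_n}\big)\le\beta^k.$$
This is summable in $n$. Since $\frac1n\log\Lambda\to V(z^0)/\lambda$, almost surely
$$\liminf_n\max_\gamma u_n\ge V(z^0)/\lambda$$
for all the countably many choices of $z^0,r,\lambda$.

*Step 4: conclusion.* By (9), Step 3 and (PSH), every subsequence of $(u_n)$ has a further subsequence converging in $L^1_{\rm loc}$ to a psh function $u$. By (9), $u\le V^*$ almost everywhere, and hence everywhere. By (PSH), $\max_\gamma u\ge V(z^0)/\lambda$. Letting $r\to0$ and $\lambda\to1$ gives $u\ge V$ on $S$. Hence $u=V^*$. ∎

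## 6. Proof of Theorem D

For $K=B$, Cauchy's estimates show that each monomial term of a polynomial $q$ has norm at most $\|q\|_B$. Hence
$$\max_{\alpha\in nC}\frac{|z^\alpha|}{\|z^\alpha\|_B}\le\Phi_n(z)\le m_n\max_{\alpha\in nC}\frac{|z^\alpha|}{\|z^\alpha\|_B}.\tag{10}$$
Also $\|z^\alpha\|_B^2=\prod_j(\alpha_j/|\alpha|)^{\alpha_j}$. Let $C$ be a lower body and write $|\theta|=\sum\theta_j$. Using $\alpha=\lfloor n\theta\rfloor$ for the lower bound, we get
$$V_{C,B}(z)=\sup_{\theta\in C}\ \sum_{j:\,\theta_j>0}\theta_j\Big(\log|z_j|+\frac12\log\frac{|\theta|}{\theta_j}\Big).\tag{11}$$

**Part 3.** By homogeneity,
$$V_{C_p,B}(\mathbf 1)=\max_{\theta\ge0,\ |\theta|=1}\frac{-\sum\theta_j\log\theta_j}{2\,(\sum\theta_j^p)^{1/p}}.$$
The maximum is positive, so a maximizer has at least two nonzero coordinates. For such $\theta$ the denominator is strictly decreasing in $p$. Hence $V_{C_p,B}(\mathbf 1)$ is strictly increasing in $p$.

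**Part 1.** The polynomial $q=d^{-1/2}\sum z_j$ has $\deg_{C_p}q=1$ and $\|q\|_B=1$. For $p<1$,
$$\log|q(\mathbf 1)|=\tfrac12\log d=V_{C_1,B}(\mathbf 1)>V_{C_p,B}(\mathbf 1).$$

**Part 2.** Take
$$C=\big([0,\tfrac12]\times[0,2]\big)\cup\big([\tfrac12,1]\times[1,3]\big),\qquad K=\{|z|\le1,\ |w-1|\le\tfrac12\}.$$
Then $C$ is a body. For even $n$, the polynomial $z^{n/2}(2w-2)^{3n}$ lies in $P_n$ and has norm $1$. So $\Phi_n(1,-1)\ge64^n$.

For odd $n$, every $q\in P_n$ has the form $\sum_{i=0}^nz^iw^{j_i}g_i(w)$, with $j_i\in\{0,n\}$ and $\deg g_i\le2n$. If $\|q\|_K\le1$, Cauchy's estimate in $z$ gives $|w^{j_i}g_i|\le1$ on the disc $|w-1|\le\frac12$. There $|w|\geq\frac12$, so $|g_i|\le2^n$. Outside the disc it follows that $|g_i(w)|\le2^n|2w-2|^{2n}$. Thus $\Phi_n(1,-1)\le(n+1)32^n$.

On a small neighbourhood of $(1,-1)$, the same estimates give $\Phi_n\ge60^n$ for even $n$ and $\Phi_n\le(n+1)40^n$ for odd $n$.

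**Part 4.** If the form is diagonal, rescaling the coordinates reduces to $K=B$. The union of the triangles $T$ lies in $C_p$ and contains $cC_p$ for every $c<1$. Equality then follows from (11) by homogeneity.

Suppose the form is not diagonal. Write $(\cdot,\cdot)$ for its inner product, and $\mu$ for the unitarily invariant probability measure on $\partial K$. Let $u_1=(\cdot,y_1)$ and $u_2=(\cdot,y_2)$ be multiples of the coordinates $z$ and $w$, where $y_1,y_2$ are unit vectors. These vectors are not orthogonal, so we may arrange that $(y_1,y_2)=c\in(0,1)$.

At the unit vector along $y_1-y_2$ we have $|u_1|^2=|u_2|^2=(1-c)/2$. So there is a compact set $Y\subset\partial K$ with $\mu(Y)>0$ on which $|u_1|^2<\frac12$ and $|u_2|^2<\frac12$.

Complete each $u_l$ to orthonormal coordinates $(u_l,v_l)$. Then also $|u_lv_l|<\frac12$ on $Y$. Fix $r>1$ such that
$$|u_l|^2\le\tfrac12,\qquad|u_lv_l|\le\tfrac12\qquad\text{on }rY,\quad l=1,2.$$
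Put $s_0=2^{1-1/p}$, the largest $s$ with $(s/2,s/2)\in C_p$.

*Claim 1: $V_{T,K}\le s_0\log r$ on $rY$ for every $T$.*

Write $T=\{\theta\ge0:c_1\theta_1+c_2\theta_2\le1\}$. By symmetry assume $c_1\le c_2$, and put $(u,v)=(u_1,v_1)$. The change of variables from $(z,w)$ to $(u,v)$ is triangular and preserves the degree with weights $c_1,c_2$. So the polynomial space of $nT$ is spanned by the $u^iv^j$ with $(i,j)\in nT$, and (10) applies in these coordinates. There are two cases.

* If $i\le j$, then $(\frac{i+j}2,\frac{i+j}2)\in nT\subset nC_p$. So $i+j\le ns_0$, and $|u^iv^j|\le r^{ns_0}\|u^iv^j\|_K$ on $rY$.
* If $i>j$, then on $rY$ we have $|u^iv^j|=|u|^{i-j}|uv|^j\le2^{-(i+j)/2}\le\|u^iv^j\|_K$.

This proves Claim 1.

*Claim 2: $\max_{rY}V_{C_p,K}>s_0\log r$.*

On the segment $\theta_1+\theta_2=s_0$ we have $\theta_1^p+\theta_2^p<1$ except at the midpoint. We can therefore fix $s>s_0$ with the following property. For large $n$ and $k=\lfloor sn\rfloor$, the space $X_n$ of $k$-homogeneous polynomials in $P_n$ has codimension at most $\mu(Y)(k+1)/2$ among all $k$-homogeneous polynomials.

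Let $B_n$ be the sum of the squared moduli of an $L^2(\mu)$-orthonormal basis of $X_n$. For the full space of $k$-homogeneous polynomials, the corresponding sum equals $k+1$ on $\partial K$, by unitary invariance. So $k+1-B_n$ is nonnegative on $\partial K$, and its integral is the codimension of $X_n$. Consequently $B_n(x_n)\ge(k+1)/2$ for some $x_n\in Y$.

Hence there is $q\in X_n$ with $\|q\|_{L^2(\mu)}=1$ and $|q(x_n)|^2\ge(k+1)/2$. It satisfies $\|q\|_K^2\le k+1$. By homogeneity, $\Phi_n(rx_n)\ge r^k/\sqrt2$. The locally uniform convergence in Theorem A now gives $\max_{rY}V_{C_p,K}\ge s\log r$, which proves Claim 2.

The two claims show that $V_{C_p,K}\ne\sup_TV_{T,K}$. ∎
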